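# Saturation law of the hopping magnetoresistance induced by Zeeman splitting

Claude

*Autonomous unpublished manuscript*

**Abstract.** When localized states can hold two electrons, the exponent of the Mott conductivity is multiplied by a scaling function $F(x)$ of the Zeeman energy. This function is known in weak fields and above a threshold $x_{\rm th}$, where it is constant. Between these limits, only simulations and uncontrolled approximations are available. We derive two-sided bounds on $F(x_{\rm th})-F(x)$ for all $0\le x<x_{\rm th}$, in any dimension $d\ge2$. Let $\tau=x_{\rm th}-x$, and let $q<1$ be the ratio of the two densities of states. The difference is a sum of a power term of order $q^2\tau^{2d}$ and a log-normal term $q\exp[-O(\ln^2\tau)]$, which vanishes faster than any power. It follows that neither of the two existing analytical solutions is exact. At $q=1$ we show that the saturation exponent is at most $d$.

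## I. Introduction

In the variable range hopping regime the conductivity follows Mott's law, $\ln\sigma\simeq-(T_0/T)^{1/(d+1)}$ [1]. If the on-site repulsion $U$ is smaller than the spread of site energies, two kinds of sites carry the current. An $A$-site has its first level near the Fermi energy, and a $B$-site has its second level there. Kurobe and Kamimura [2] noticed that spin polarization blocks the hops between the two kinds and so produces a large magnetoresistance.

Clarke, Glazman and Matveev [3] reduced this effect to a two-color percolation problem and obtained

$$
\ln\sigma\simeq-\xi_c^0F(x),\qquad \xi_c^0=(T_0/T)^{1/(d+1)},\qquad x=\frac{\mu_BH}{T\xi_c^0}. \tag{1}
$$

The problem is symmetric in the two colors, so we take $q=g_B/g_A\le1$, where $g_A$ and $g_B$ are the densities of states. Reference [3] gives the slope of $F$ at $x=0$ and shows that

$$
F(x)=F_\infty\equiv(1+q)^{1/(d+1)}\quad\text{for }x\ge x_{\rm th}=F_\infty/2 . \tag{2}
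$$

For intermediate fields it offers simulations at two values of $q$ and an approximate invariant, also proposed by Ioselevich. Meir [4] later obtained a closed formula for $F$ from a criterion on the mean number of bonds, and presented it as exact. To our knowledge there is no controlled result on how $F$ reaches $F_\infty$.

In this paper we prove the following law. Fix $d\ge2$ and $q_0<1$. There are positive constants $c$ and $C$, depending only on $d$ and $q_0$, such that for all $0<q\le q_0$ and $0\le x<x_{\rm th}$,

$$
\boxed{\;c\left[q^2\tau^{2d}+q\,e^{-C\ln^2\tau}\right]\le F_\infty-F(x)\le C\left[q^2\tau^{2d}+q\,e^{-c\ln^2\tau}\right],\quad \tau=x_{\rm th}-x.\;} \tag{3}
$$

At fixed $q$, the exponent of the resistance therefore saturates as $(H_{\rm th}-H)^4$ in a film and as $(H_{\rm th}-H)^6$ in the bulk. The power term comes from bridges that contain at least two $B$-sites. The log-normal term comes from bridges through a single $B$-site.

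The power $2d$ can also be extracted from the approximations of Refs. [3,4]. Both, however, attach it to the first order in $q$. Equation (3) shows that at this order there is no power law at all.

Our proof compares derivatives of a connection probability, following Aizenman and Grimmett [5]; for continuum versions see Ref. [6]. Their local argument is not sufficient here, because the bridges can be arbitrarily long and the sites can have arbitrarily short reach.

## II. Applicability of the model

We use the model of Ref. [3]. The densities of states are constant, $U\gg\mu_BH\gg T$, and orbital effects are neglected. As there, $F$ is defined by the percolation threshold $\xi_c=\xi_c^0F$ of the resistor network. We do not discuss prefactors, or corrections to the network description such as those studied in Ref. [7].

We use four standard properties of Poisson processes [8]:

- The Mecke formula, which turns the expected sum over sites into an integral over an added point.
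- The Margulis–Russo formula for the derivative with respect to the intensity.
- The Harris inequality, by which increasing events are positively correlated.
- The Markov property: after a cluster is revealed by successive inspection of neighbors, the uninspected region is still Poisson.

We also use Theorem 1 of Faggionato and Mimun [9]. It states that, at any intensity below the threshold of the one-color hopping model, the cluster of a site reaches distance $R$ with probability exponentially small in $R$.

The values of $c$ and $C$ may change from line to line. They never depend on $q$, on the field, or on the size of the system.

## III. Connectivity conditions

In the dimensionless variables of Ref. [3], two sites at distance $\rho$ with energies $|\Delta_{1,2}|<1$ are linked if

$$
\rho+\tfrac12\left(|\Delta_1|+|\Delta_2|+|\Delta_1-\Delta_2-2\chi|\right)+\chi<1 .
$$

Here $\chi=0$ for sites of one color. If site 1 is of type $A$ and site 2 of type $B$, then $\chi=\mu_BH/T\xi$, where $\xi$ is the trial exponent.

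Put $t=\Delta$ on $A$-sites and $t=-\Delta$ on $B$-sites. Write $t^\pm=\max(\pm t,0)$ and $\epsilon=1-2\mu_BH/T\xi$. Since $|u|=\max(u,-u)$, the conditions become

$$
\rho+\max(t_1^++t_2^-,\;t_1^-+t_2^+)<1\qquad(AA,\ BB), \tag{4}
$$

$$
\rho+t_1^++t_2^+<1\quad\text{and}\quad\rho+t_1^-+t_2^-<\epsilon\qquad(AB). \tag{5}
$$

We call $1-|t|$ the *range* of a site. Three facts will be used often:

- A link is shorter than the range of either end. For sites of one color and one sign of $t$, this condition is also sufficient.
- An $AB$ link is shorter than $\epsilon$.
- Reducing $|t|$ at fixed sign never destroys a link.

The sites form Poisson processes of intensities $\lambda_A=\lambda\propto\xi^{d+1}$ and $\lambda_B=q\lambda$ with respect to $d^dr\,dt$. Let $\lambda_*$ be the one-color threshold, and $\lambda_*-\delta(\epsilon)$ the two-color threshold. Then $\delta=0$ for $\epsilon\le0$. In zero field the colors are equivalent, and the threshold is $\lambda_*/(1+q)$. Hence at $\xi=\xi_c$,

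$$
\lambda=\lambda_*(F/F_\infty)^{d+1},\qquad \epsilon=1-2x/F,\qquad 2\tau=(F_\infty-F)+\epsilon F. \tag{6}
$$

We shall prove that, for $0<\epsilon\le1$ and $q\le q_0$,

$$
c\left[q^2\epsilon^{2d}+q\,e^{-C\ln^2\epsilon}\right]\le\delta(\epsilon)\le C\left[q^2\epsilon^{2d}+q\,e^{-c\ln^2\epsilon}\right]. \tag{7}
$$

This implies Eq. (3). Both bounds, extended by zero to $\epsilon\le0$, are continuous. Percolation occurs for $\xi>\xi_c$ and not for $\xi<\xi_c$, so the bounds apply to $\lambda_*-\lambda$ at the values (6). This difference is of the order of $F_\infty-F$. In particular $F_\infty-F\le C\epsilon$, and the last identity in (6) shows that $\epsilon$ is of the order of $\tau$.

## IV. Pivotal points

### A. Definitions

This section applies both to the two-color model and to an auxiliary model with additional one-way links, introduced in Sec. V B. We use only three properties. Links are shorter than 1. Two $A$-sites obeying (4) are linked both ways. Reducing $|t|$ at fixed sign destroys no link.

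Throughout, $\lambda_*/2\le\lambda_A\le2\lambda_*$. A *point* is a possible position, energy and color of a site, whether occupied or not. The intensity measure is $\mu$, and $\mathcal B(r,\rho)$ is a ball.

Let $Q_L=[-L,L]^d$, with $L$ a large odd integer. The *depth* of a point is its distance from $Q_L$. We discard the $B$-sites outside $Q_{2L}$ and introduce two terminals:

- The source $o$ is an extra site at $r=0$, $t=0$. It is linked to $A$-sites only, by rule (4).
- The sink $\Sigma$ is the set of $A$-points whose depth exceeds $|t|$.

Let $\Theta$ be the probability of a path from $o$ to a site in $\Sigma$, and $D$ the event that there is no such path.

Let $\mathcal C_1$ be the set of sites reachable from $o$, including $o$. Let $\mathcal C_2$ be the set of sites that are in $\Sigma$ or can reach it. The set $N_1$ consists of the points that would receive a link from $\mathcal C_1$. The set $N_2$ consists of $\Sigma$ and the points that would send a link to $\mathcal C_2$. Define

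$$
\Gamma(y,y')=P(D,\ y\in N_1,\ y'\in N_2),\qquad I=\int_A\Gamma(y,y)\,dy=\frac{\partial\Theta}{\partial\lambda_A}. \tag{8}
$$

The last equality is the Margulis–Russo formula. A point of $N_1\cap N_2$ is called *pivotal* when $D$ holds.

At fixed signs, $\Gamma$ does not increase with $|t|$ or $|t'|$. Restricting a double integral of $\Gamma$ to $|t|,|t'|<1/8$ therefore loses at most a factor 64.

### B. Approach of the two clusters

For bounded regions $V,V'\subset\mathbb R^d$, let $G(V,V')$ be the probability that $D$ holds, $N_1$ has a point in $V$, and $N_2$ has a point in $V'$.

**Lemma 1.** $G(V,V')\le C\iint\Gamma\,d\mu\,d\mu$, where the two integrals run over the points within distance 2 of $V$ and of $V'$.

*Proof.* On this event, $\mathcal C_1$ has a site $v$ within distance 1 of $V$. Also, either $\Sigma$ meets $V'$ or $\mathcal C_2$ has a site $v'$ within distance 1 of $V'$.

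Delete $v\ne o$ and $v'$. Then $D$ still holds, with $v\in N_1$ and $v'\in N_2$. By the Mecke formula, the expected number of such pairs is at most the double integral.

If $v=o$, then $N_1$ contains a fixed set of measure at least $c$ in the region of integration. The same is true of $N_2$ if $\Sigma$ meets $V'$. In these cases we integrate over that set in place of summing over a site. ∎

### C. Long bridges

The next estimate bounds the effect of long bridges by that of single sites, however slowly the bridges decay exponentially.

**Lemma 2.** For every $\kappa>0$ there are $\delta_0>0$ and $C$ such that, for $\lambda_A\ge\lambda_*-\delta_0$,

$$
\int_A\!\int_A e^{-2\kappa|r-r'|}\,\Gamma(y,y')\,dy\,dy'\le CI. \tag{9}
$$

*Proof.* Let $E(r)$ be the cell of $A$-points $\mathcal B(r,1/8)\times(-1/8,1/8)$. If $|r-r'|\le1/4$, all sites of $E(r)\cup E(r')$ are linked to each other. Let $p(r,r')$ be the probability that a path of $A$-sites joins $E(r)$ to $E(r')$ inside the ball $\mathcal B_{rr'}=\mathcal B(r,|r-r'|+\ell_0)$.

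*Step 1. For suitable $\ell_0$ and $\delta_0$, we have $p\ge ce^{-\kappa|r-r'|}$.*

For $\ell\ge2$, consider the event that a path of $A$-sites leads from $\mathcal B(0,\ell)$ to the outside of $\mathcal B(0,2\ell)$. Translates of this event are independent at distances above $5\ell$. The usual Peierls count therefore excludes percolation if its probability is below a constant $a(d)$.

This probability is continuous in $\lambda_A$. It is thus at least $a(d)$ at $\lambda_*$, and at least $a(d)/2$ for $\lambda_A\ge\lambda_*-\delta_0(\ell)$.

Bound it from above by the expected number of joined pairs of sites, one in $\mathcal B(0,\ell)$ and one in the shell $2\ell\le|r|\le2\ell+1$. Apply the Mecke formula, restrict both energies to $|t|<1/8$, and cover the two regions by $O(\ell^d)$ cells. We obtain two cells, at a distance between $\ell-1$ and $3\ell+2$, whose expected number of joined pairs is at least $c\ell^{-2d}$. By the Cauchy–Schwarz inequality, these cells are joined inside $\mathcal B(0,2\ell+2)$ with probability at least $c\ell^{-4d}$.

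By isotropy such a step can be made in any direction. Go from $r$ toward $r'$ by these steps, and finish with at most $O(\ell)$ steps of length at most $1/4$. The Harris inequality gives

$$
p\ge c_\ell\,(c\ell^{-4d})^{|r-r'|/(\ell-1)},\qquad \ell_0=4\ell+4 .
$$

A sufficiently large $\ell$ completes the step.

*Step 2.* Write $E=E(r)$ and $E'=E(r')$. Condition on $\mathcal C_2$, which determines $N_2$ and $D$, and suppose that $D$ holds. The sites outside $N_2$ are Poisson, and they determine $N_1$. Fill $N_2$ with an independent Poisson process $\zeta$. Together with the sites outside $N_2$, this gives a Poisson process $\omega'$ on the whole space.

Consider three increasing events for $\omega'$:

1. There is a site in $E\cap N_1$.
2. There is a site in $E'\cap N_2$.
3. A path of $A$-sites joins $E$ to $E'$ inside $\mathcal B_{rr'}$.

The third has probability $p$. The second has probability at least $c|E'\cap N_2|$.

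For the first, compute $N_1$ without the sites of $E$, and let $m$ be the $\mu$-measure of its intersection with $E$. The event occurs exactly when this intersection is occupied, which has probability $1-e^{-m}$. If it is unoccupied, the sites of $E$ do not change $N_1$. The mean of $\mu(E\cap N_1)$ is thus at most $m+\mu(E)(1-e^{-m})\le C(1-e^{-m})$. So the first event has probability at least $c\langle|E\cap N_1|\rangle$, where the average is taken at fixed $\mathcal C_2$.

If all three events occur, a path in $\mathcal B_{rr'}$ starts in $N_1$ and ends in $N_2$. Its first site in $N_2$ belongs to $\zeta$ and lies in $N_1$. The probability that $\zeta$ has such a site is at most $\lambda_A\langle|N_1\cap N_2\cap\mathcal B_{rr'}|\rangle$, where only $A$-points are counted. The Harris inequality and averaging over $\mathcal C_2$ give

$$
p(r,r')\int_E\!\int_{E'}\Gamma\,dy\,dy'\le C\int_{\mathcal B_{rr'}}\Gamma(y,y)\,dy .
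$$

Divide by $p$, multiply by $e^{-2\kappa|r-r'|}$, and integrate over $r$ and $r'$. Restoring all energies gives (9). ∎

## V. Proof of the saturation law

### A. Upper bound

It suffices to exclude percolation at $\lambda_B=q\lambda_*$. Let $K(b)$ be the cluster of $B$-sites of an added $B$-point $b$, including $b$ itself. By Ref. [9] and the Mecke formula, it reaches distance $R$ with probability at most $Ce^{-5\kappa R}$, for some $\kappa=\kappa(d,q_0)>0$.

Let $k(b,a)$ be the probability that the $A$-point $a$ is linked to $K(b)$. The $A$-neighbors of any one $B$-site occupy a set of measure at most $C\epsilon^d$. Hence

$$
k(b,a)\le Ce^{-5\kappa|r_b-r_a|},\qquad\int k(b,a)\,e^{3\kappa|r_b-r_a|}\,da\le C\epsilon^d. \tag{10}
$$

We next show that

$$
\Gamma(y,b)\le\lambda_A\int k(b,a)\,\Gamma(y,a)\,da. \tag{11}
$$

Condition on $\mathcal C_1$ and reveal the $B$-cluster of $b$ outside $N_1$. It is stochastically smaller than $K(b)$. A path from $b$ to $\Sigma$ leaves this cluster for the last time through an $A$-site $a$, and then continues among unrevealed sites. These are Poisson on a subset of the complement of $N_1$. The Mecke formula and monotonicity give (11). The same inequality holds in the first argument, by conditioning on $\mathcal C_2$.

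Define

$$
W(r)=\int_A\!\int_A e^{-3\kappa(|r-r_1|+|r-r_2|)}\,\Gamma(y_1,y_2)\,dy_1\,dy_2 .
$$

Lemma 2 gives $\int W\,d^dr\le CI$. In Lemma 1, eliminate the $B$-points by means of (11) and the first bound in (10). For points $y,y'$ of either color this yields

$$
\Gamma(y,y')\le G\big(\mathcal B(r_y,1),\mathcal B(r_{y'},1)\big)\le Ce^{3\kappa(|r_y-r|+|r_{y'}-r|)}\,W(r). \tag{12}
$$

Now insert (12) into (11) and use the second bound in (10). If $y$ and the $B$-point $b$ are within distance 3 of $r$, then

$$
\Gamma(y,b)+\Gamma(b,y)\le C\epsilon^dW(r). \tag{13}
$$

A bridge through a single $B$-site needs a separate estimate. Let $\Gamma^*(a,a')$ be the probability that, after two $A$-sites $a$ and $a'$ are added, $D$ holds with $a\in\mathcal C_1$ and $a'\in\mathcal C_2$.

**Lemma 3.** If $|r_a-r_{a'}|<3\epsilon$ and $t_a,t_{a'}>-2\epsilon$, then

$$
\Gamma^*(a,a')\le C\left(q+e^{-c\ln^2\epsilon}\right)W(r_a). \tag{14}
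$$

*Proof.* Let $V=\mathcal B(r_a,1)$. The event in question implies that, with $V$ emptied, $D$ holds and both $N_1$ and $N_2$ meet $V$. The latter event is independent of the sites in $V$. Since $V$ is actually empty with probability at least $c$, its probability is at most $CG(V,V)\le CW(r_a)$.

The ball $V$ contains a $B$-site with probability at most $Cq$. Suppose that it contains none. Take paths from $a$ to $o$ and from $a'$ to $\Sigma$. No site of one is linked to a site of the other.

Fix $\rho$ with $3\epsilon\le\rho\le1/10$. The *initial part* of a path consists of its sites before it first leaves $\mathcal B(r_a,\rho)$. We claim that one of the two initial parts has only ranges at most $4\rho$.

To see this, suppose that both contain a site of range above $2\rho$, and let $w$ and $w'$ be the first such sites. A site with $t\ge1-2\rho$ is linked only to sites with $t>-2\rho$. Induction along the paths therefore gives $t_w,t_{w'}>-2\rho$. If both energies were positive, $w$ and $w'$ would be linked. So one of these sites has $|t|<2\rho$, and it is linked to every site in the ball whose range exceeds $4\rho$. The other path has no such site in the ball, which proves the claim.

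An initial part with ranges at most $4\rho$ cannot contain $o$. If it ends in $\Sigma$, the whole ball has depth above $1-6\rho$. The initial part of the other path avoids $\Sigma$, and so has only ranges below $6\rho$.

In every case, one path leaves the ball from a site of range below $6\rho$. The shell $\rho\le|r-r_a|<7\rho$ therefore contains a site.

Apply this to all $\rho_j=3\epsilon\,7^j\le1/10$, $j\ge0$, omitting the shell that may contain $o$. These shells are disjoint. All of them are occupied with probability at most

$$
\prod_j\min(1,C\rho_j^d)\le Ce^{-c\ln^2\epsilon}. \qquad ∎
$$

We now increase $\epsilon$ by $\eta\le\epsilon$. By (5), the $B$-points $b$ that gain a link to a given $A$-point $a$ have $\mu$-measure at most $Cq\epsilon^{d-1}\eta$. At fixed $L$, two new links appear with probability $O(\eta^2)$.

A single new link changes the outcome only if it lies on a path from $o$ to $\Sigma$. Suppose that the path passes from $a$ to $b$; the other direction is treated in the same way. The next site is a $B$-site $b'$ or an $A$-site $a'$. For given $a$ and $b$, the probability is thus at most

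$$
\lambda_B\int_{b'\sim b}\Gamma(a,b')\,db'+\lambda_A\int_{a'\sim b}\Gamma^*(a,a')\,da'\le C\epsilon^d\left(q+e^{-c\ln^2\epsilon}\right)W(r_a).
$$

Here $\sim$ denotes a link, and we used (13) and (14). Integration over $a$ and $b$ bounds the upper right derivative:

$$
\frac{\partial\Theta}{\partial\epsilon}\le Cq\,\epsilon^{2d-1}\left(q+e^{-c\ln^2\epsilon}\right)\frac{\partial\Theta}{\partial\lambda_A}. \tag{15}
$$

This holds for $\lambda_*-\delta_0\le\lambda_A\le\lambda_*$, uniformly in $L$.

Put $\bar\delta=Cq\epsilon^{2d}(q+e^{-c\ln^2\epsilon})$. If $\bar\delta<\delta_0$, integration of (15) gives

$$
\Theta(\lambda_A,\epsilon)\le\Theta(\lambda_A+\bar\delta,0)\qquad\text{for }\lambda_*-\delta_0\le\lambda_A<\lambda_*-\bar\delta .
$$

The right side concerns a subcritical one-color model, and tends to zero as $L\to\infty$.

If the two-color model percolated, the left side would stay bounded away from zero. Indeed, an infinite cluster must contain $A$-sites, so it is attached to $o$ with positive probability. It then reaches $\Sigma$, unless a path of $B$-sites joins $Q_{L+2}$ to the outside of $Q_{2L}$. The probability of such a path tends to zero.

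Hence $\delta\le\bar\delta$. If $\bar\delta\ge\delta_0$, the bound $\delta\le\lambda_*$ suffices after enlarging $C$. This proves the upper bound in (7).

### B. Lower bound

We introduce an auxiliary model with $A$-sites only. Tile space with cubes of side 2 centered at $z\in2\mathbb Z^d$, and place two cells $E_1,E_2$ in each cube. Each cube is independently *active* with probability $s\le1/2$. In an active cube, every site of $E_1$ sends a one-way link to every site of $E_2$.

Fix a unit vector $\hat e$. Let $l_k=\frac14(\frac23)^k$, and let $n$ be the least $k\ge1$ with $l_k\le\epsilon/3$, so that $l_n\ge\epsilon/6$. We use two choices of cells:

$$
\begin{aligned}
\text{(I)}\quad&E_1=\mathcal B(z-\hat e/4,\,0.01)\times(0,0.8),&&E_2=\mathcal B(z+\hat e/4,\,0.01)\times(0,\tfrac18),\\
\text{(II)}\quad&E_1=\mathcal B(z-l_n\hat e,\,l_n/100)\times(0,1-0.7l_n),&&E_2=\mathcal B(z+l_n\hat e,\,l_n/100)\times(0,\tfrac18).
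\end{aligned}
$$

For any fixed set of active cubes, this model has the three properties required in Sec. IV. Lemmas 1 and 2 therefore hold for it, also after averaging over the active cubes.

**Lemma 4.** If $\lambda>\lambda_*-c\,\Pi s$, then with positive probability infinitely many sites can be reached from $o$. Here $\Pi=1$ in case (I) and $\Pi=e^{-C\ln^2(2/\epsilon)}$ in case (II). The constants depend only on $d$.

*Proof.* The derivative $\partial\Theta/\partial s$ is the expected number of cubes whose state decides the connection. We compare it with $I$.

*Step 1: ports.* Consider a cube whose center $z$ is at distance at least 7 from the origin and from the complement of $Q_L$. Call it a *port* if it is inactive, $D$ holds, and the only sites in $\mathcal B(z,2)$ are the following:

- a site $v\in\mathcal C_1$ in $\mathcal B(z-\hat e/4,0.01)\times(0.79,0.8)$;
- a site $v'\in\mathcal C_2$ in $\mathcal B(z+\hat e/4,0.01)\times(0,1/8)$;
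- sites of range below $0.01$ lying outside $\mathcal B(z,0.23)$.

In case (I), activating a port creates the connection.

In case (II), insert sites $w_1,\dots,w_n,w'$ into the empty ball $\mathcal B(z,0.2)$. The site $w_k$ lies in $\mathcal B(z-l_k\hat e,l_k/100)$ and has $t>0$ and range between $0.7l_k$ and $0.8l_k$. The site $w'$ lies in $E_2$.

By (4), the sites $v,w_1,\dots,w_n$ form a path, and $w'$ is linked to $v'$. The two groups are not linked to each other, and the inserted sites have no other neighbors. Since $w_n\in E_1$, the state of the cube now decides the connection.

The insertion multiplies the probability by at least $c\,l_n^d\prod_{k\le n}(c\,l_k^{d+1})\ge\Pi$. In both cases,

$$
\frac{\partial\Theta}{\partial s}\ge\Pi\sum_zP(z\text{ is a port}). \tag{16}
$$

*Step 2: making a port.* Pivotal points have depth below 2. For each cube $z$ that can contain them, let $\Omega\subset\Omega^+$ be the boxes of half-sides 21 and 23 around $z$. Choose a cube center $z^*$ in $\Omega\cap Q_L$, at distance at least 7 from the boundary of this set and from the origin. Up to translation, only finitely many geometries occur.

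Fix everything outside $\Omega$. Suppose that, with positive conditional probability, the cube $z$ contains pivotal points. We show that $z^*$ is then a port with positive conditional probability, with all cubes of $\Omega$ inactive.

Take a configuration with a pivotal point $y$ in the cube $z$, and with no equalities in the link conditions. Let $u$ be the first site in $\Omega$ on a path from $o$ to $y$; it is $o$ itself if $o\in\Omega$. If $\Omega\subset Q_L$, let $u'$ be the last site in $\Omega$ on a path from $y$ to $\Sigma$. Otherwise, let $u'$ be a new site in $\Omega$ of depth above 1, with a range so short that it is isolated.

Delete all other sites of $\Omega$. Then $D$ holds, $u\in\mathcal C_1$, and $u'\in\mathcal C_2$.

Choose two disjoint polygonal curves in the interior of $\Omega$ that avoid $\mathcal B(z^*,0.24)$:

- The first runs from $u$ through $z^*-3\hat e$ to $z^*-\hat e/4$, staying at depth below 1.
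- The second runs from $u'$ through $z^*+3\hat e$ to $z^*+\hat e/4$.

Such curves exist because, for $d\ge2$, removing an interior simple arc and a disjoint ball does not disconnect a domain.

Along each curve, place sites with ranges in $(\eta/2,\eta)$ at spacings below $\eta/4$. Give them the sign of the starting site up to $z^*\mp3\hat e$, and positive sign afterward. At $z^*\mp3\hat e$ put a site with $|t|<\eta/4$, which is linked to its neighbors of both signs. End the curves with sites $v$ and $v'$ as in Step 1.

For small $\eta$, each curve carries a path. The new sites of short range have no links to the other curve or to the exterior of $\Omega$, and those of the first curve are outside $\Sigma$. The four remaining new sites are farther than 1 from $u$, $u'$ and the exterior. None of these four is linked to one on the other curve.

Thus $z^*$ is a port. All the conditions are strict inequalities, so they hold with positive probability.

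*Step 3: a uniform bound.* The exterior enters only through two objects. One is the finite set $Y$ of sites in $\Omega^+\setminus\Omega$. The other is the list $\mathcal R$ of connections, avoiding $\Omega$, among $o$, $\Sigma$ and the sites of $Y$.

Let $\psi(Y,\mathcal R)$ be the probability that $z^*$ is a port when $\Omega$ is filled at intensity $\lambda_*/2$ and all its cubes are inactive. It does not depend on $s$ or on the choice of cells. The actual conditional probability of a port is at least $c\psi$.

Call $Y$ *bad* if $0<\psi(Y,\mathcal R)<\psi_0$ for some $\mathcal R$. Each $Y$ admits finitely many lists, so the probability that $Y$ is bad tends to zero with $\psi_0$. This is uniform over the finitely many geometries. It is also uniform in $\lambda$, since the law of $Y$ has bounded density with respect to its law at $2\lambda_*$. Let $\beta(\psi_0)$ be the supremum of these probabilities.

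If the cube $z$ contains a pivotal point, then with $\Omega^+$ emptied, $D$ holds and both $N_1$ and $N_2$ meet $\Omega^+$. This last event is independent of $Y$ and has probability at most $CG(\Omega^+,\Omega^+)$. By Step 2, we may also assume $\psi>0$. Separating bad $Y$ from the rest, we find

$$
\int_{\text{cube }z}\Gamma(y,y)\,dy\le\frac C{\psi_0}P(z^*\text{ is a port})+C\beta(\psi_0)\,G(\Omega^+,\Omega^+).
$$

Now sum over $z$. Each $z^*$ occurs a bounded number of times. By Lemmas 1 and 2, the last terms add up to at most $C\beta(\psi_0)I$. Choose $\psi_0$ so that this is at most $I/2$. Since $I$ is finite, (16) gives

$$
\Pi\,\frac{\partial\Theta}{\partial\lambda}\le C\,\frac{\partial\Theta}{\partial s}.
$$

Hence $\Theta(\lambda-c\Pi s,s)\ge\Theta(\lambda,0)$ for $\lambda$ slightly above $\lambda_*$. The right side stays bounded away from zero as $L\to\infty$. ∎

It remains to realize the active cubes with $B$-sites.

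In case (I), condition on the $A$-sites. In each cube with both cells occupied, choose sites $v\in E_1$ and $v'\in E_2$. Define

$$
Z(v)=\mathcal B(r_v,\epsilon/100)\times(0,1/8), \tag{17}
$$

and similarly $Z(v')$. Suppose that there are $B$-sites $b\in Z(v)$ and $b'\in Z(v')$. By (4) and (5), the sites $v,b,b',v'$ form a path. The sites within one cell are all linked to each other, so this path does the work of an active cube. These events are independent in different cubes and have probability $s\ge cq^2\epsilon^{2d}$. Lemma 4 gives $\delta\ge cq^2\epsilon^{2d}$.

In case (II), any $B$-site in $\mathcal B(z-l_n\hat e,l_n/100)\times(0,l_n/2)$ is linked to all sites of both cells. Such a site exists with probability $s\ge cq\epsilon^{d+1}$. Lemma 4 gives $\delta\ge cq\,e^{-C\ln^2\epsilon}$.

The average of these two estimates is the lower bound in (7). The proof of Eq. (3) is complete.

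## VI. Equal densities of states

### A. Bounds

At $q=1$ both networks are nearly critical, and the exponent $2d$ no longer applies. We show that

$$
\delta(\epsilon)\ge c\,\epsilon^d,\qquad\text{and hence}\qquad F_\infty-F(x)\ge c\,\tau^d. \tag{18}
$$

The second inequality follows from the first, because (6) gives $\tau\le C(F_\infty-F)^{1/d}$.

The idea is to use the second color as a second chance, as in work on layered and covering graphs [10]. We explore the auxiliary model (I) inside the two-color model, assigning a color to each site found. We start from $o$, with color $A$.

To process a site $v$, take those positions and energies that satisfy (4) with $v$ and have not yet been inspected. Reveal there the sites of the color of $v$ only.

If $v$ is the first site processed in a cell $E_1$, we do more. The set $Z(v)$ of Eq. (17) has by now been inspected, in exactly one color at each position and energy. Reveal the other color throughout $Z(v)$, and declare the cube active if a site $w$ is found. In that case, inspect the uninspected part of $E_2$ in the color of $w$.

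Whatever its color, $w$ is linked to $v$, by (4) or by (5). It is also linked to every site of its own color in $E_2$. All sites found therefore belong to one two-color cluster.

The two colors have the same intensity, and the sets $Z(v)$ of different cubes are disjoint. So every inspection reveals a fresh Poisson process of intensity $\lambda$. The exploration has exactly the law of the auxiliary model, with $s=1-e^{-\lambda|Z|}\ge c\epsilon^d$. Lemma 4 proves (18).

There is also a bound in the other direction. Let $S(\lambda)$ be the mean size of the one-color cluster of an added site with $t=0$, and let $v_d$ be the volume of the unit ball. Each site has on average at most $2v_d\lambda\epsilon^d$ neighbors of the other color. Exploring one-color clusters one after another, we dominate their number by a branching process. Percolation therefore requires

$$
2v_d\,\lambda\,\epsilon^d\,S(\lambda)\ge1. \tag{19}
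$$

If $S\le C(\lambda_*-\lambda)^{-\gamma_p}$, with $\gamma_p$ the usual mean cluster size exponent, then $c\epsilon^d\le\delta\le C\epsilon^{d/\gamma_p}$.

### B. Scaling estimate

The argument of this subsection is heuristic and is not used elsewhere. It is close to the analysis of weakly coupled networks by Agam and Aleiner [7].

Within a correlation volume, the largest clusters of the two colors are joined by about $\epsilon^dS$ links. Percolation should set in when this number is of order one. Equation (19) would then be sharp in order of magnitude, so that $F_\infty-F\sim\epsilon^{d/\gamma_p}$.

For $d=3$, the value $\gamma_p\approx1.8$ [11] gives $F_\infty-F\sim\tau^{1.7}$. For $d=2$, the value $\gamma_p=43/18$ gives $F_\infty-F\gg\epsilon$. Equation (6) then implies $F_\infty-F\simeq2\tau$, a kink at the threshold field.

## VII. Comparison with the approximate solutions

Let $M(t,t')$ and $M_\epsilon(t,t')$ be the volumes of the sets of separations allowed by (4) and (5). Let $\Lambda(\epsilon)$ be the largest eigenvalue of the integral operator

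$$
\begin{pmatrix}M&\sqrt q\,M_\epsilon\\ \sqrt q\,M_\epsilon&qM\end{pmatrix}.
$$

The invariant conjecture of Ref. [3] states that $\lambda\Lambda(\epsilon)$ at the percolation threshold does not depend on the field.

Take a trial vector whose first component is proportional to the positive top eigenfunction of $M$, and whose second is proportional to the indicator of $(0,1/4)$. On $(0,1/4)^2$ we have $M_\epsilon\ge v_d(\epsilon/2)^d$. Optimizing the ratio of the components gives

$$
\Lambda(\epsilon)\ge\Lambda(0)+cq\,\epsilon^{2d}.
$$

The conjecture thus predicts $\delta\ge cq\epsilon^{2d}$.

Meir's formula [4] reads

$$
F^{d+1}=\frac{2(1+q)}{1+q+\sqrt{(1-q)^2+4qh^2}},
$$

where $h$ is an explicit function of order $\epsilon^d$. It too gives a difference $F_\infty-F$ of order $q\epsilon^{2d}$.

By Eq. (7), the ratio of the true shift to either prediction is at most

$$
C\left(q+\epsilon^{-2d}e^{-c\ln^2\epsilon}\right),
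$$

which tends to zero as $q,\epsilon\to0$. Neither solution is exact, and neither is accurate even to within a constant factor in this limit. In particular, the eigenvalue $\lambda\Lambda$ is not an invariant of the percolation problem.

Lemma 3 explains the failure. A criterion based on counting bonds gives full weight to a path $A$–$B$–$A$. Near the threshold field, however, the two $A$-sites of such a path almost always belong to the same cluster already.

## VIII. Conclusion

We have bounded the scaling function of the Zeeman magnetoresistance from both sides over the whole interval below the threshold field. For unequal densities of states, the saturation exponent is exactly $2d$, and its amplitude is of order $(g_B/g_A)^2$. The contribution of first order in $g_B/g_A$ vanishes log-normally.

Two questions remain open. We have not determined the numerical constants in Eq. (3). For equal densities we have proved that the approach to saturation is at least as steep as $\tau^d$, but the exponent suggested in Sec. VI B is a conjecture.
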